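\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\cc}{{\mathbf c}}
\newcommand{\D}{{\mathbf D}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Kbar}{{\overline{K}}}
\newcommand{\la}{\lambda}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\SL}{\operatorname{SL}}

\newenvironment{Proof}{\par\noindent{\sc Proof:}}%
  {\hspace*{\fill}\nobreak$\Box$\par\medskip}
\newenvironment{ProofOf}[1]{\par\noindent{\sc Proof of #1:}}%
  {\hspace*{\fill}\nobreak$\Box$\par\medskip}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remarks}[Proposition]{Remarks}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title{Twists of $X(5)$ by Galois conjugation}
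\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two elliptic curves are indirectly $5$-congruent if their $5$-torsion
subgroups are isomorphic as Galois modules by a map that squares the
Weil pairing. Fisher found a formula for the family of curves
indirectly $5$-congruent to a given elliptic curve, using the
invariant theory of genus one curves of degree $5$. We give a short
proof of his formula that uses only Klein's icosahedral invariants and
one point of order $5$. The congruence is written down explicitly, all
$j$-invariants are treated at once, and every calculation can be done
by hand.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $E$ and $E'$ be elliptic curves over a field $K$ of characteristic
$0$, and let $e_5$ denote the Weil pairing. A group isomorphism
$\psi : E[5] \to E'[5]$ has {\em power} $r$ if
$e_5(\psi P,\psi Q) = e_5(P,Q)^r$ for all $P,Q \in E[5]$. It is a
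{\em $5$-congruence} if it commutes with $\Gal(\Kbar/K)$. Doubling
$\psi$ changes the sign of $r$ modulo $5$, so only the {\em direct}
case $r=1$ and the {\em indirect} case $r=2$ need be considered.

\begin{Definition}
The curve $Y_E^{(2)}(5)$ is the moduli space of pairs $(E',\psi)$,
where $\psi : E[5] \to E'[5]$ is a $5$-congruence of power $2$. An
isomorphism from $(E',\psi)$ to $(E'',\psi')$ is an isomorphism of
elliptic curves $\alpha : E' \to E''$ with $\psi' = \alpha \psi$.
\end{Definition}

The family over this curve is described in terms of Klein's forms
\begin{align*}
D &= ab(a^{10}-11a^5 b^5-b^{10}), \\
c_4 &= a^{20} + 228 a^{15} b^5 + 494 a^{10} b^{10} - 228 a^5 b^{15} + b^{20}, \\
c_6 &= -a^{30} + 522 a^{25} b^5 + 10005 a^{20} b^{10}
  + 10005 a^{10} b^{20} - 522a^5 b^{25} - b^{30},
\end{align*}
and the column vectors $\Psi_7 = (f_7,g_7)^T$ and
$\Psi_{17} = (f_{17},g_{17})^T$ with entries
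\begin{align*}
f_7 &= b^2 (7 a^5 - b^5), &
f_{17} &= b^2( 17 a^{15} + 187 a^{10} b^5 + 119 a^5 b^{10} + b^{15}), \\
g_7 &= a^2(a^5 + 7 b^5), &
g_{17} &= -a^2(a^{15} - 119 a^{10} b^5 + 187 a^5 b^{10} - 17 b^{15}).
\end{align*}
Following \cite[Section 5]{enqI} we put $w = \la \Psi_7 + \mu \Psi_{17}$
and define
\begin{equation}
\label{def:hesse}
\D(\la,\mu) = \frac{27 \, D(w)}{D(a,b)^2}, \quad
\cc_4(\la,\mu) = 54^2 c_4(w), \quad
\cc_6(\la,\mu) = 54^3 c_6(w).
\end{equation}
These are binary forms in $\la$ and $\mu$. We see in
Section~\ref{sec:cov} that their coefficients belong to $\Q[c_4,c_6]$.
Our aim is to give a simple proof of the following result
\cite[Theorem 5.8]{enqI}.

\begin{Theorem}[Fisher]
\label{thm:main}
Let $E/K$ be the elliptic curve $y^2 = x^3 - 27 c_4(E) x - 54 c_6(E)$,
and specialise $c_4,c_6$ to $c_4(E), c_6(E)$ in the coefficients of
$\D$, $\cc_4$ and $\cc_6$. Then $Y_E^{(2)}(5)$ parametrises the family
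\[ E_{\la,\mu} : \quad y^2 = x^3 - 12 \cc_4(\la,\mu) x - 16 \cc_6(\la,\mu). \]
More precisely, if $\la,\mu \in K$ and $\D(\la,\mu) \ne 0$ then
$E_{\la,\mu}$ is an elliptic curve equipped with a $5$-congruence
$E[5] \to E_{\la,\mu}[5]$ of power $2$. This defines a bijection from
$\{ (\la:\mu) \in \PP^1(K) : \D(\la,\mu) \ne 0 \}$ to the set of
$K$-isomorphism classes of pairs $(E',\psi)$, where $E'/K$ is an
elliptic curve and $\psi : E[5] \to E'[5]$ is a $5$-congruence of
power $2$.
\end{Theorem}

The proof in \cite{enqI} takes place in the $50$-dimensional space of
genus one models of degree $5$. It needs the formula for the Jacobian
of such a model \cite{g1inv}, the extension of $\Psi_7$ and $\Psi_{17}$
to covariants on that space, the classification of quintic curves with
given Heisenberg group \cite{g1hess}, and an existence theorem from
explicit $n$-descent \cite{descent}. We need none of these. (In
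\cite{enqI} they also have applications to Selmer groups, which we do
not recover.) Apart from basic facts about elliptic curves, we quote
only Klein's description of the icosahedral group and its invariants.

The idea is as follows. The $5$-torsion points $P$ of the curve
\[ \EE : \quad y^2 = x^3 - 27 c_4(a,b) x - 54 c_6(a,b) \]
have co-ordinates in $\Q(\zeta)[a,b]$, where $\zeta$ is a primitive
fifth root of unity. Applying $\tau : \zeta \mapsto \zeta^3$ to their
coefficients cubes the Weil pairing. It also commutes with Galois,
because $\Q(\zeta)/\Q$ is abelian. If $E$ is the fibre of $\EE$ at
$v$, then $E_{\la,\mu}$ is isomorphic to the fibre at
$w = \la \Psi_7(v) + \mu \Psi_{17}(v)$, and the congruence is
\[ P(v) \longmapsto 2 P^\tau(w). \]

Several ingredients are not new. Rubin and Silverberg \cite{RS}
treated the direct case by twisting Klein's family. The closest method
to ours is that of Fisher \cite{congr}, who twists $X(n)$ for
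$n = 3,7,9,11$ using covariants of a finite group. His model case
$n=3$ assumes $j(E) \ne 0,1728$, and determines the quadratic twist by
a separate argument. By keeping track of the torsion points we avoid
both the assumption and the extra argument. Calegari, Chidambaram and
Roberts \cite{CCR} treat $3$-torsion using covariants of complex
reflection groups, and our group $\mu_5 G$ plays the same role as
theirs. The conjugate action of the icosahedral group, and the
covariant $\Psi_7$, appear in the work of Gordan and Klein on the
quintic equation; see \cite{Gordan}, \cite{Klein}, \cite{Nash}.

In Section~\ref{sec:cov} we show how $\Psi_7$ and $\Psi_{17}$
transform under the icosahedral group, and in Section~\ref{sec:tors}
we describe $\EE[5]$. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:congr}. In Section~\ref{sec:formulae}, which is not
needed for the proof, we recover the expanded formulae in \cite{enqI}
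from a three-term recurrence.

\section{Invariants and covariants}
\label{sec:cov}

We fix a primitive fifth root of unity $\zeta \in \Kbar$ and put
$k = \Q(\zeta)$. Let $\varphi = 1 + \zeta + \zeta^4$,
$\sqrt{5} = 2 \varphi - 1$ and $\eta = \zeta^4 - \zeta$. Then
$\varphi^2 = \varphi + 1$ and $\eta^2 = -\sqrt{5}\,\varphi$. The matrices
\[ S = \frac{1}{\eta} \begin{pmatrix} \varphi & 1 \\ 1 & -\varphi \end{pmatrix},
\qquad T = \begin{pmatrix} \zeta^2 & 0 \\ 0 & \zeta^3 \end{pmatrix},
\qquad J = \begin{pmatrix} 0 & 1 \\ -1 & 0 \end{pmatrix} \]
act on column vectors $v = (a,b)^T$.

\begin{Theorem}[Klein]
\label{thm:klein}
The group $G \subset \SL_2(k)$ generated by $S$ and $T$ has order
$120$, contains $J$, and satisfies $G/\{\pm 1\} \cong A_5$. The ring
$k[a,b]^G$ has generators $D$, $c_4$, $c_6$ and the single relation
$c_4^3 - c_6^2 = 1728 D^5$.
\end{Theorem}
\begin{Proof}
See \cite[Part I, Chapter II]{Klein}, or the account in
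\cite[Section 2]{Nash}. The variables used there are
$(z_1,z_2) = (a,-b)$.
\end{Proof}

Thus $k[a,b]^G = \bigoplus_{i=0}^4 D^i k[c_4,c_6]$, and a scalar
$\eps \in \mu_5$ acts on the $i$th summand as $\eps^{2i}$. So the
finite group $\mu_5 G$ has ring of invariants $k[c_4,c_6]$. In other
words $(c_4,c_6)$ is the quotient map for this group, and therefore
\begin{equation}
\label{fibres}
(c_4,c_6) : \Kbar^2 \to \Kbar^2 \text{ is surjective and its fibres
are the $\mu_5 G$-orbits.}
\end{equation}

Let $\tau \in \Gal(k/\Q)$ be given by $\zeta \mapsto \zeta^3$. We use
a superscript to indicate that a field automorphism is applied to the
entries of a matrix or the coefficients of a polynomial. Since
$\tau(\varphi) = -1/\varphi$ and $\tau(\eta) = -\eta/\varphi$ we have
\[ S^\tau = \frac{1}{\eta}
\begin{pmatrix} 1 & -\varphi \\ -\varphi & -1 \end{pmatrix} = JS
\qquad \text{and} \qquad T^\tau = T^3. \]
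In particular $G^\tau = G$.

\begin{Lemma}
\label{lem:cov}
For $d \in \{7,17\}$, $\eps \in \mu_5$ and $g \in G$ we have
\[ \Psi_d(\eps g v) = \eps^2 g^\tau \Psi_d(v). \]
Moreover $\det(\Psi_7,\Psi_{17}) = -24 D^2$.
\end{Lemma}
\begin{Proof}
Since $d \equiv 2 \pmod 5$ we may take $\eps = 1$.

First let $d=7$. It suffices to consider the generators of $G$, and
the case $g=T$ is immediate. For $g = S$ we put $A = \varphi a + b$
and $B = a - \varphi b$. By the binomial theorem
\begin{multline*}
7A^5 - B^5 = (20 \varphi + 15) \big( \varphi a^5 + (2\varphi+2) a^4 b
 + (6 \varphi - 4) a^3 b^2 \\ + (8 - 2 \varphi) a^2 b^3
 + (4 \varphi - 6) a b^4 + (2 - \varphi) b^5 \big).
\end{multline*}
The first factor is $-\eta^6$. The second factor, multiplied by $B^2$,
is $\varphi a^7 - 7 a^5 b^2 + 7 \varphi a^2 b^5 + b^7$. This proves
the first of the identities
\[ f_7(A,B) = \eta^6 (f_7 - \varphi g_7), \qquad
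   g_7(A,B) = \eta^6 (-\varphi f_7 - g_7). \]
The second follows from the first on substituting $(-b,a)$ for
$(a,b)$, which replaces $(A,B)$ by $(B,-A)$. Dividing by $\eta^7$
gives $\Psi_7(Sv) = S^\tau \Psi_7(v)$.

Next consider the derivation
\[ \delta = \frac{\partial D}{\partial a} \frac{\partial}{\partial b}
 - \frac{\partial D}{\partial b} \frac{\partial}{\partial a}. \]
It commutes with substitution by $g \in G$, since $g$ fixes $D$ and
has determinant~$1$. On differentiating we find
$\delta \Psi_7 = 7 \Psi_{17}$. So the case $d=17$ follows from the
case $d=7$.

Finally, writing $s = a^5$ and $t = b^5$, we have
\[ f_7 g_{17} - g_7 f_{17} =
-24 a^2 b^2 (s^4 - 22 s^3 t + 119 s^2 t^2 + 22 s t^3 + t^4), \]
and this is $-24 D^2$.
\end{Proof}

By Lemma~\ref{lem:cov}, replacing $v$ by $\eps g v$ replaces the
vector $w$ in~\eqref{def:hesse} by $\eps^2 g^\tau w$. This fixes
$c_4(w)$ and $c_6(w)$, and multiplies $D(w)$ by $\eps^4$. So the
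coefficients of the first two forms lie in $k[c_4,c_6]$, and those of
the third lie in $D^2 k[c_4,c_6]$. Since they also lie in $\Q[a,b]$,
the forms $\D$, $\cc_4$, $\cc_6$ have coefficients in $\Q[c_4,c_6]$,
as claimed in the introduction.

\section{The $5$-torsion of Klein's curve}
\label{sec:tors}

We regard $\EE$ as an elliptic curve over $\Q(a,b)$. To find one point
of order $5$ we put $\EE$ in Tate normal form (see \cite{Kubert}). The
substitution that does this is a homogeneous version of the classical
Fricke involution on $X_1(5)$.

\begin{Lemma}
\label{lem:point}
There is a point $P_0$ of order $5$ on $\EE$ whose co-ordinates are
forms of degrees $10$ and $15$ in $k[a,b]$.
\end{Lemma}
\begin{Proof}
Let $p = (a^5 - \varphi^5 b^5)/(\eta \varphi^2)$ and
$q = (\varphi^5 a^5 + b^5)/(\eta \varphi^2)$. By the usual formulae
\cite[III.1]{Sil} the Weierstrass equation
\begin{equation}
\label{tate}
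y^2 + (p-q) xy - p^2 q \, y = x^3 - pq \, x^2
\end{equation}
has invariants
\[ c_4' = U^2 - 12 UV + 16 V^2, \qquad
   c_6' = -(p^2+q^2)(U^2 - 18 UV + 76 V^2), \]
where $U = q^2 - p^2$ and $V = pq$. We put $X = a^{10} - b^{10}$ and
$Y = a^5 b^5$. Using $\varphi^5 - \varphi^{-5} = 11$,
$\varphi^5 + \varphi^{-5} = 5 \sqrt{5}$ and
$(\eta \varphi^2)^2 = -\sqrt{5} \, \varphi^5$ we obtain
\[ U = -\frac{11X + 4Y}{\sqrt{5}}, \qquad V = -\frac{X - 11Y}{\sqrt{5}},
\qquad p^2 + q^2 = -5(a^{10} + b^{10}). \]
Therefore
\begin{align*}
c_4' &= X^2 + 228 XY + 496 Y^2 = c_4(a,b), \\
c_6' &= (a^{10} + b^{10})(-X^2 + 522 XY + 10004 Y^2) = c_6(a,b).
\end{align*}
So the standard change of co-ordinates identifies~\eqref{tate} with
$\EE$. It sends $(0,0)$ to
\[ P_0 = \big( 3(p^2 - 6pq + q^2), \, -108 p^2 q \big). \]

On~\eqref{tate} let $R = (pq,pq^2)$, so that $-R = (pq,0)$. The lines
$y=0$ and $y = qx$ meet the curve where $x^2(x-pq)=0$ and
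$x(x-pq)^2=0$ respectively. Hence $2 P_0 = R$ and $P_0 + 2R = 0$, and
so $P_0$ has order $5$.
\end{Proof}

The remaining torsion points come from the action of $G$. We write
$M = \EE[5]$, and $\SL(M)$ for the group of automorphisms of $M$ that
preserve the Weil pairing.

\begin{Lemma}
\label{lem:tors}
Every non-zero $P \in M$ has co-ordinates that are forms of degrees
$10$ and $15$ in $k[a,b]$. As $g$ runs over $G$, the maps
$P \mapsto P \circ g$ run over each element of $\SL(M)$ exactly once.
\end{Lemma}
\begin{Proof}
The group $G$ acts on $k(a,b)$ by substitution, fixing the
coefficients of $\EE$. It therefore acts on the subgroup
$M_0 \subset M$ of points defined over $k(a,b)$. Let $N$ be the kernel
of this action. By the parity of the degrees in Lemma~\ref{lem:point},
the matrix $-1$ sends $P_0$ to $-P_0$, and so $-1 \notin N$. Since
$-1$ is the only element of order $2$ in $\SL_2(k)$, it follows that
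$N$ has odd order and embeds as a normal subgroup of $A_5$. Hence $N$
is trivial.

A group of order $120$ cannot act faithfully on a group of order $5$,
so $M_0 = M$. The action preserves the Weil pairing because it fixes
$k$. Since $|\SL(M)| = 120$ this proves the second statement. The
first follows since $\SL(M)$ is transitive on $M \setminus \{0\}$.
\end{Proof}

For $v \in \Kbar^2$ with $D(v) \ne 0$ we write $E_v$ for the
Weierstrass equation obtained by evaluating $\EE$ at $v$. Since $\EE$
is an elliptic curve over the ring $k[a,b,1/D]$, in which $5$ is
invertible, the specialisation map
\[ M \to E_v[5] \, ; \quad P \mapsto P(v) \]
is an isomorphism preserving the Weil pairing
\cite[Sections 2.3 and 2.8]{KM}. By Lemma~\ref{lem:tors}, if
$t \in \Kbar^\times$ and $u = t^5$ then
\begin{equation}
\label{scale}
(x,y) \mapsto (u^2 x, u^3 y) \ \text{ takes $E_v$ to $E_{tv}$ and
$P(v)$ to $P(tv)$.}
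\end{equation}
In particular $P(\eps v) = P(v)$ for all $\eps \in \mu_5$.

\section{Indirect $5$-congruences}
\label{sec:congr}

Let $E/K$ be as in Theorem~\ref{thm:main}. By~\eqref{fibres} we may
fix $v \in \Kbar^2$ with $E = E_v$, and then $D(v) \ne 0$. Since
$\EE$ is defined over $\Q(a,b)$, the map $P \mapsto P^\tau$ is an
automorphism of $M$. It has power $3$ by the Galois equivariance of
the Weil pairing. So for each $w \in \Kbar^2$ with $D(w) \ne 0$ the
isomorphism
\[ \psi_w : E[5] \to E_w[5] \, ; \quad P(v) \mapsto 2 P^\tau(w) \]
has power $2^2 \cdot 3 \equiv 2 \pmod 5$.

Let $\mathcal P$ be the set of all pairs $(E',\psi)$, where $E'$ is a
non-singular equation $y^2 = x^3 + a_4 x + a_6$ over $\Kbar$ and
$\psi : E[5] \to E'[5]$ is a group isomorphism of power $2$. We do not
identify isomorphic pairs. An element $\sigma \in \Gal(\Kbar/K)$ acts
on $\mathcal P$ by
$(E',\psi) \mapsto (\sigma E', \sigma \psi \sigma^{-1})$.

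\begin{Proposition}
\label{prop:bij}
There is a Galois equivariant bijection
\[ \{ (\la,\mu) \in \Kbar^2 : \D(\la,\mu) \ne 0 \} / \mu_5 \to {\mathcal P}
\, ; \quad (\la,\mu) \mapsto (E_w,\psi_w), \]
where $w = \la \Psi_7(v) + \mu \Psi_{17}(v)$.
\end{Proposition}
\begin{Proof}
The determinant in Lemma~\ref{lem:cov} is non-zero at $v$, so
$(\la,\mu) \mapsto w$ is a linear automorphism of $\Kbar^2$.
By~\eqref{def:hesse} we have $\D(\la,\mu) \ne 0$ if and only if
$D(w) \ne 0$. Given $E'$, the vectors $w$ with $E_w = E'$ form a
single orbit $\mu_5 G w_0$ by~\eqref{fibres}. For $w = \eps g w_0$ we
have
\[ \psi_w(P(v)) = 2 (P^\tau \circ g)(w_0). \]
By Lemma~\ref{lem:tors}, each isomorphism $E[5] \to E'[5]$ of power
$2$ arises in this way from exactly one $g \in G$. So our map is a
bijection.

Now let $\sigma \in \Gal(\Kbar/K)$, and put
$w' = \sigma(\la) \Psi_7(v) + \sigma(\mu) \Psi_{17}(v)$. Since
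$c_4(v)$ and $c_6(v)$ belong to $K$, we have $\sigma v = \eps g v$ for
some $\eps \in \mu_5$ and $g \in G$. Then Lemma~\ref{lem:cov} gives
$\sigma w = \eps^2 g^\tau w'$, and so $\sigma E_w = E_{w'}$. For
$P \in M$ we put $Q = P^\sigma \circ g \in M$. Since $\sigma$ and
$\tau$ commute on $k$, we have
\[ \sigma(P(v)) = P^\sigma(gv) = Q(v) \quad \text{and} \quad
   \sigma(P^\tau(w)) = (P^\sigma)^\tau(g^\tau w') = Q^\tau(w'). \]
Hence $\sigma \psi_w = \psi_{w'} \sigma$, as required.
\end{Proof}

\begin{ProofOf}{Theorem~\ref{thm:main}}
A pair $(E',\psi) \in {\mathcal P}$ is fixed by Galois if and only if
$E'$ has coefficients in $K$ and $\psi$ is a $5$-congruence. By
Proposition~\ref{prop:bij} these pairs correspond to the Galois stable
$\mu_5$-orbits in $\{ \D \ne 0 \}$. These are the orbits of the
vectors
\[ t(\la,\mu) \quad \text{with} \quad \la,\mu \in K, \quad
   \D(\la,\mu) \ne 0, \quad t^5 \in K^\times, \]
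as we see by taking $t$ to be a non-zero co-ordinate of a vector in
the orbit.

The $K$-isomorphisms between our Weierstrass equations are the maps
$(x,y) \mapsto (u^2 x,u^3 y)$ with $u \in K^\times$. By~\eqref{scale},
applying such a map to $(E_w,\psi_w)$ amounts to multiplying $w$ by a
fifth root of $u$. So the $K$-isomorphism classes of pairs correspond
bijectively to the points $(\la:\mu) \in \PP^1(K)$ with
$\D(\la,\mu) \ne 0$, and each class has a representative with $t=1$.

Finally, by~\eqref{def:hesse},
\[ 12 \cc_4(\la,\mu) = 6^4 \cdot 27 c_4(w) \quad \text{and} \quad
   16 \cc_6(\la,\mu) = 6^6 \cdot 54 c_6(w). \]
So taking $u = 6$ identifies $E_w$ with $E_{\la,\mu}$ over $K$.
\end{ProofOf}

\begin{Remarks}
(i) The same $v$ may be used over every extension of $K$. The
bijection in Theorem~\ref{thm:main} is then compatible with extending
the ground field. \\
(ii) The same proof gives the family of curves directly $5$-congruent
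to $E$, as found in \cite{RS} and \cite{g1hess}. We replace $\tau$ by
the identity, omit the factor $2$ in $\psi_w$, and replace
$\Psi_7, \Psi_{17}$ by $(a,b)^T$ and $\delta (a,b)^T$. These have
degrees $1$ and $11$, and determinant $12D$.
\end{Remarks}

\section{Explicit formulae}
\label{sec:formulae}

The forms~\eqref{def:hesse} can be expanded without a computer. By
Klein's construction of $c_4$ and $c_6$ (see \cite[Section 2]{Nash})
the Hessian determinant of $D$ is $-11^2 c_4$, and
$\delta c_4 = 20 c_6$. Applying $\delta$ to the relation in
Theorem~\ref{thm:klein} gives $\delta c_6 = 30 c_4^2$. So on
$\Q[c_4,c_6]$ the derivation $\delta$ is a multiple of the
Ramanujan--Serre derivative. We write
\[ \D(\la,\mu) = \sum_{j=0}^{12} \binom{12}{j} d_j \, \la^{12-j} \mu^j \]
and put $d_{-1} = 0$.

\begin{Proposition}
We have $d_0 = -125 c_4^3 - 64 c_6^2$ and
\[ 7(12-j) \, d_{j+1} = \delta d_j - 17 j \, c_4 \, d_{j-1}
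\qquad \text{for } 0 \le j \le 11. \]
\end{Proposition}
\begin{Proof}
The form $d_0 = 27 D(f_7,g_7)/D^2$ has degree $60$, so is a linear
combination of $c_4^3$ and $c_6^2$. Putting $a=1$ and working modulo
$b^{10}$ we have $c_4^3 \equiv 1 + 684 b^5$,
$c_6^2 \equiv 1 - 1044 b^5$ and
\[ d_0 \equiv -27 (7-b^5)(1+7b^5)^{11}(1-11b^5)^{-2}
 \equiv -189 - 18684 b^5. \]
This determines $d_0$.

Applying $\delta$ to $\det(\Psi_7,\Psi_{17}) = -24D^2$ gives
$\det(\Psi_7, \delta \Psi_{17}) = 0$. Since $f_7$ and $g_7$ are
coprime, $\delta \Psi_{17} = h \Psi_7$ for some form $h$ of degree
$20$. By Lemma~\ref{lem:cov} this form is $G$-invariant, and
evaluating at $(1,0)$ shows that $h = 17 c_4$. Thus
$\delta w = 7 \la \Psi_{17} + 17 c_4 \mu \Psi_7$. By the chain rule
\[ \delta \D = 7 \la \frac{\partial \D}{\partial \mu}
 + 17 c_4 \mu \frac{\partial \D}{\partial \la}, \]
and we finish by comparing coefficients.
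\end{Proof}

The recurrence gives
\begin{align*}
d_1 &= -135 c_4^2 c_6, &
d_7 &= 57 c_4^5 c_6 + 132 c_4^2 c_6^3, \\
d_2 &= -25 c_4^4 - 56 c_4 c_6^2, &
d_8 &= 27 c_4^7 + 104 c_4^4 c_6^2 + 112 c_4 c_6^4, \\
d_3 &= -11 c_4^3 c_6 - 16 c_6^3, &
d_9 &= 81 c_4^6 c_6 + 136 c_4^3 c_6^3 + 80 c_6^5, \\
d_4 &= 15 c_4^5 + 12 c_4^2 c_6^2, &
d_{10} &= -81 c_4^8 + 288 c_4^5 c_6^2 + 144 c_4^2 c_6^4, \\
d_5 &= 53 c_4^4 c_6 + 28 c_4 c_6^3, &
d_{11} &= -675 c_4^7 c_6 + 1640 c_4^4 c_6^3 - 560 c_4 c_6^5, \\
d_6 &= \tfrac{5}{7}(9 c_4^6 + 164 c_4^3 c_6^2 + 16 c_6^4), &
d_{12} &= -729 c_4^9 - 108 c_4^6 c_6^2 \\
&&& \qquad + 2896 c_4^3 c_6^4 - 1600 c_6^6,
\end{align*}
in agreement with \cite[Section 5]{enqI}. Since the linear map
$(\la,\mu) \mapsto w$ has determinant $-24D^2$, Klein's Hessian and
Jacobian formulae become
\[ \cc_4 = -\frac{\D_{\la\la} \D_{\mu\mu} - \D_{\la\mu}^2}{11^2 \cdot 12^2},
\qquad
\cc_6 = -\frac{\D_\la (\cc_4)_\mu - \D_\mu (\cc_4)_\la}{12 \cdot 20}, \]
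where the subscripts $\la$ and $\mu$ denote partial derivatives.

\end{document}
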